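# The complexity of recognizing Q-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square matrix is a Q-matrix if its linear complementarity problem is solvable for every right-hand side. We prove that recognizing Q-matrices is $\Pi_2^p$-complete, even for nondegenerate matrices of constant bandwidth with entries in $\{-1,0,1,2\}$. Under the Exponential Time Hypothesis, the optimal running time for matrices of order $n$ is $2^{\Theta(n^2)}$, up to a polynomial in the input length. Both results also hold for $Q_0$-matrices. The proofs treat the right-hand side as a leader's commitment that encodes a truth assignment, following an idea of Coniglio, Gatti and Marchesi.

## 1. Introduction

Given $M\in\mathbb R^{n\times n}$ and $q\in\mathbb R^n$, the linear complementarity problem $\mathrm{LCP}(q,M)$ asks for $z$ such that
$$z\ge 0,\qquad w:=Mz+q\ge 0,\qquad z^{\mathsf T}w=0 .$$
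Let $K(M)$ be the set of $q$ for which a solution exists. It is the union of the $2^n$ *complementary cones*, each generated by choosing, for every $i$, the $i$th column of either $I$ or $-M$. In particular, $K(M)$ is closed. Let $F(M)$ be the cone generated by all columns of $[I,-M]$. It consists of those $q$ for which the two inequalities alone are feasible.

We call $M$ a **Q-matrix** if $K(M)=\mathbb R^n$, and a **$Q_0$-matrix** if $K(M)=F(M)$. It is *nondegenerate* if all its principal minors are nonzero. It has *bandwidth* $\beta$ if $M_{ij}=0$ whenever $|i-j|>\beta$.

### Previous results

The LCP has a *unique* solution for every $q$ exactly when $M$ is a P-matrix, that is, when all its principal minors are positive [22]. A usable characterization of *existence* for every $q$ has been sought since at least Murty's work of 1972 [19]; see [6, 13].

- **General tests.** Naiman and Stone [20] gave a homological algorithm that improved the worst-case bounds of earlier finite tests. De Loera and Morris [8] gave a test that is practical for $n\le 8$.
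- **Special classes.** Characterizations are known for nonnegative matrices [19], $P_0$-matrices [1] and matrices of order at most three [13], among others. In 2026, Pratihar, Gowda and Sivakumar [21] began a study of banded matrices and settled the triangular and cyclic bidiagonal cases.
- **Obstructions.** In order four, the nondegenerate Q-matrices do not form an open set [15], and the signs of the minors do not determine the Q-property [18].
- **Complexity.** Solvability of a single LCP is NP-complete [4]. Recognition is coNP-complete for P-matrices [7] and for $P_0$-, $R_0$-, semimonotone, strictly semimonotone and column sufficient matrices [24].

For Q and $Q_0$, I know of no earlier completeness theorem and of no hardness result beyond the first level of the polynomial hierarchy.

### New results

**Theorem 1.** Recognizing rational Q-matrices is $\Pi_2^p$-complete, and so is recognizing rational $Q_0$-matrices. There is an absolute constant $\beta$ such that both statements hold on each of the following classes:

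- **(A)** nondegenerate matrices of bandwidth $\beta$ with entries in $\{-1,0,1,2\}$;
- **(B)** matrices of bandwidth $\beta$ with entries in $\{-1,0,1\}$.

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, neither the Q-property nor its failure has certificates that can be checked in polynomial time.

**Theorem 2.** Both problems can be solved in time $2^{O(n^2)}\mathrm{poly}(L)$, where $L$ is the input length. Under the Exponential Time Hypothesis (ETH), neither can be solved in time $2^{o(n^2)}\mathrm{poly}(L)$, even for integer entries of magnitude $O(n^6)$.

By contrast, P-matrices can be recognized in time $2^n\mathrm{poly}(L)$. The construction also has an unconditional geometric consequence. Call the connected components of $\mathbb R^n\setminus K(M)$ *holes*; they are the maximal holes of [13].

**Theorem 3.** The maximum number of holes of an $n\times n$ matrix is $2^{\Theta(n^2)}$.

The upper bounds in these theorems are routine, and the contribution is the lower bounds. Section 6 deduces $\Pi_2^p$-completeness for two related problems, on absolute value equations and on ReLU networks.

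### The idea

Coniglio, Gatti and Marchesi [5, §4.2] prove hardness of pessimistic leader–follower equilibria as follows. The leader's mixed strategy encodes a truth assignment through thresholds. A follower equilibrium names a clause and values for its variables, and it exists only if those values are compatible with the leader's strategy. The formula is then unsatisfiable exactly when every commitment admits an equilibrium that exposes a violated clause.

We let $q$ play the leader, with complementary solutions as the follower equilibria. The difficulty is that this leader controls the constant term of *every* constraint, and can therefore tamper with every gadget. We overcome this in two steps:

1. All gadgets run at a scale $s$ that is itself a variable, like Lemke's artificial variable [16]. For large $s$, the leader can only break ties.
2. A degree argument converts an accepting computation at large $s$ into an actual solution, even if that solution lies at a scale where the gadgets malfunction.

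Theorem 2 also uses two familiar devices: bit extraction from a real number, as in [2], and consistency tests between independent provers, as in [10].

Throughout, $x^+=\max(x,0)$, and $e_j$ is the $j$th unit vector.

## 2. Upper bounds

Positive scaling of $M$ preserves $K(M)$ and $F(M)$, so assume $M$ is integral. For every $n-1$ linearly independent columns of $[I,-M]$, take the two normal vectors $\pm h$ given by cofactors. Let $H$ be the set of these vectors. Then $|H|\le 2\cdot4^n$, and each member has polynomial encoding length.

Every cone $C$ generated by columns of $[I,-M]$ is an intersection of half-spaces $h^{\mathsf T}q\ge0$ with $h\in H$. To see this, choose a basis of $\operatorname{span}C$ among the generators and extend it by unit vectors to a basis of $\mathbb R^n$. A point outside $\operatorname{span}C$ is separated from $C$ by a coordinate hyperplane of this basis. For a point of $\operatorname{span}C\setminus C$, the fundamental theorem of linear inequalities [23, Thm. 7.1] gives a separating hyperplane within $\operatorname{span}C$ that is spanned by generators. Extend that hyperplane by the added unit vectors.

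If $q\notin K(M)$, then $q$ violates one such inequality for each complementary cone. After scaling $q$, we obtain a nonempty polyhedron
$$\{q: h^{\mathsf T}q\le-1\text{ for all }h\in H'\},\qquad H'\subseteq H,$$
disjoint from $K(M)$. For the $Q_0$ problem, start with $q\in F(M)\setminus K(M)$ and add the inequalities of $F(M)$.

A minimal face of this polyhedron is the solution set of at most $n$ equations, each of the form $h^{\mathsf T}q=-1$ or $h^{\mathsf T}q=0$. So if a counterexample exists, there is one of polynomial encoding length. Membership of a rational vector in $K(M)$ is in NP. Hence both recognition problems lie in $\Pi_2^p$.

There are $2^{O(n^2)}$ such systems of equations. Compute one solution of each consistent system, and test its membership in $F(M)$ and $K(M)$ with $2^n+1$ linear programs. This is the algorithm of Theorem 2.

Finally, membership in $K(M)$ is constant on each open cell of the arrangement $\{h^\perp:h\in H\}$. Every hole is open and so contains a cell. There are $2^{O(n^2)}$ cells, which gives the upper bound in Theorem 3.

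## 3. Circuits with feedback

A **circuit** has variables $z_0,\dots,z_{n-1}$, and we write $s=z_0$. The other variables are partitioned into consecutive *blocks*. The data are:

- for each block $B$, a nonnegative integer matrix $D_B$ with unit diagonal;
- for each $i\ge1$, an *input* $\lambda_i$, which is an integer linear form in $s$ and the variables of earlier blocks;
- an integer linear form $\omega$ in all the variables.

The matrix $M$ of the circuit is defined by
$$(Mz)_0=\omega(z),\qquad (Mz)_B=D_Bz_B-\lambda_B(z).$$

Write $q=(q_0,-b)$, and call the entries of $b$ *biases*. A **state** for $b$ is a vector $z\ge0$ that satisfies the LCP conditions in every row except possibly row $0$. With $p_i=\lambda_i(z)+b_i$, this means that $s\ge0$ and
$$z_i=\Big(p_i-\sum_{j\in B\setminus\{i\}}(D_B)_{ij}z_j\Big)^+\qquad\text{for all blocks $B$ and all }i\in B.\tag{1}$$
States are therefore obtained by choosing $s$ and then solving the blocks in order. Since $0\le z_i\le p_i^+$, the states with $s$ in a bounded interval form a bounded set.

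A block of size one is a *gate*. It computes $z_i=(\lambda_i+b_i)^+$. We write $X\leftarrow\lambda$ to create a gate named $X$ with input $\lambda$.

A set $J\subseteq\{1,\dots,n-1\}$ is **pure** if $(D_B)_{ij}=0$ for every block $B$ and all distinct $i,j\in J\cap B$. In that case $M_{JJ}$ is lower triangular with unit diagonal. A state, or a solution of one block, is pure if its support outside coordinate $0$ is pure.

In statements about states, $O(1)$ denotes a quantity bounded in terms of the circuit and $b$, uniformly over the states. The threshold implied by "large $s$" may also depend on the circuit and $b$.

**Definition.**

- The vector $b$ is **rejected** if every state has $\omega=-s+O(1)$.
- The vector $b$ is **accepted** if every state either has $\omega=-s+O(1)$ or is pure and has $\omega=s+O(1)$, and states of the second kind exist with arbitrarily large $s$.

**Lemma 4.** For every circuit there is a finite union $Z$ of hyperplanes in bias space such that the following hold.

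(a) If $b$ is rejected, then $(q_0,-b)\notin K(M)$ for all sufficiently negative $q_0$.

(b) If $b\notin Z$ is accepted, then $(q_0,-b)\in K(M)$ for every $q_0$.

In particular, if almost every $b$ is accepted, then $M$ is a Q-matrix.

We use three standard properties of the Brouwer degree of a continuous map on a ball, taken at the value $0$ [9, §2.1]:

- It is invariant under homotopies that have no zero on the boundary.
- If it is nonzero, the map has a zero.
- If the map has finitely many zeros, all interior, and is affine and nonsingular near each, then the degree is the sum of the signs of the Jacobian determinants at the zeros.

*Proof.* (a) The form $\omega$ is bounded above on states. So $w_0=\omega+q_0<0$ on all states when $q_0$ is sufficiently negative.

(b) **Pure branches.** For a pure set $J$, let $z^J(s)$ be the vector with zeroth coordinate $s$, with
$$z_J=M_{JJ}^{-1}(b_J-M_{J0}s),$$
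and with all other coordinates zero. Its *basic quantities* are $z_i$ for $i\in J$ and $w_i$ for $i\notin J\cup\{0\}$. For $s\ge0$, it is a state exactly when all basic quantities are nonnegative. Every pure state has this form.

The $i$th basic quantity is linear in $(s,b)$, and the coefficient of $b_i$ in it is $\pm1$. Its value at $s=0$ is thus a nonzero linear form in $b$. Let $Z$ be the union of the kernels of these forms, over all $J$ and $i$.

Fix an accepted $b\notin Z$. No basic quantity vanishes identically in $s$, so there is $s_0>0$ beyond which each has a constant nonzero sign. Call $J$ *live* if all its basic quantities are positive for $s>s_0$.

For live $J$, the affine function $\omega(z^J(s))$ has slope $\pm1$, because $b$ is accepted. Call $J$ *good* if it is live and this slope is $+1$. Every state outside the rays
$$\{z^J(s):s>s_0\},\qquad J\text{ good},$$
satisfies $\omega=-s+O(1)$. Hence at least one good set exists.

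**The degree.** Fix $q_0$, choose $N>|q_0|$ large, and consider the componentwise minimum
$$\Phi_\rho(z)=\min\big(z,\;Mz+(\rho,-b)\big),\qquad -N\le\rho\le q_0 .$$
The zeros of $\Phi_\rho$ are the solutions of $\mathrm{LCP}((\rho,-b),M)$. Each is a state with $s=0$ or $\omega=-\rho$. Since $|\omega|=s+O(1)$ on states, all these zeros lie in the interior of one ball. On that ball, $\Phi_{q_0}$ and $\Phi_{-N}$ have the same degree.

A zero of $\Phi_{-N}$ has $\omega\ge N$. For large $N$, it must therefore lie on the ray of a good set $J$, and each such ray contains exactly one zero. At that zero, $z_i>0=w_i$ for $i\in\hat J:=J\cup\{0\}$, and $w_i>0=z_i$ for the other indices. So $\Phi_{-N}$ is affine nearby, with Jacobian determinant
$$\det M_{\hat J\hat J}=\det M_{JJ}\cdot\big(M_{00}-M_{0J}M_{JJ}^{-1}M_{J0}\big).\tag{2}$$
The first factor is $1$ because $J$ is pure. The second factor is the slope of $\omega(z^J(s))$, which is also $1$.

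The degree therefore equals the number of good sets. It is positive, so $\Phi_{q_0}$ has a zero.

The last assertion of the lemma follows because $K(M)$ is closed. ∎

**Remark 5.** In all the circuits below, the last variable has a positive coefficient in $\omega$. Set $s=1$ and choose the other variables in order, each sufficiently large. This gives $z>0$ with $Mz>0$, so $F(M)=\mathbb R^n$. For our matrices, the properties Q and $Q_0$ therefore coincide, and it suffices to prove the lower bounds for Q.

## 4. Proof of Theorem 1

We reduce from quantified subset sum (see [3]). Given nonnegative integers $a_0,\dots,a_m$ in binary and an index $k$, the problem is to decide whether
$$\forall x_1,\dots,x_k\in\{0,1\}\ \ \exists x_{k+1},\dots,x_m\in\{0,1\}:\quad\sum_{i=1}^m a_ix_i=a_0.\tag{3}$$

Its $\Pi_2^p$-hardness follows from that of $\forall\exists$3-SAT [25]. Represent each negated variable by a new existential bit, with the equation $x+\bar x=1$. Replace each clause by $\ell_1+\ell_2+\ell_3+u+v=3$, where the $\ell_i$ are its literals and $u,v$ are new existential bits. Then combine all equations as the digits of one equation in base $6$.

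### 4.1 Two kinds of block

For class (A), use
$$D_\forall=\begin{pmatrix}1&2&1\\1&1&2\\2&1&1\end{pmatrix},\qquad D_\exists=\begin{pmatrix}1&2\\2&1\end{pmatrix}.$$
For class (B), use
$$D_\forall=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad D_\exists=\begin{pmatrix}1&1&0&1\\1&1&1&0\\0&1&1&1\\1&0&1&1\end{pmatrix}.$$

Let $y$ denote the variables of such a block. For the block of size three, define the *read-out*
$$r=\big((y_1-y_2)^+,\ (y_2-y_3)^+,\ (y_3-y_1)^+\big).$$
For the other blocks, let $r=\big((y_1-y_2)^+,\ (y_2-y_1)^+,\ 0\big)$.

The block *shows $j$* if $r=se_j+O(1)$, and it is *void* if $r=O(1)$. Showing $1$ represents the bit $1$. Showing $2$ or $3$ represents the bit $0$.

**Lemma 6.** Suppose that all coordinates of a block have the same input, whose value is $s+O(1)$, and that $s$ is large.

(i) For any biases, every solution of a $D_\exists$ block is either void, or is pure and shows $1$ or $2$. Both values occur.

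(ii) For each $u\in\{1,2\}$, there are biases for which every solution of a $D_\forall$ block is void or shows $u$.

*Proof.* (i) In the $4\times4$ case, (1) gives $y_3=y_1+O(1)$ and $y_4=y_2+O(1)$.

In either case, suppose that an odd-indexed and an even-indexed variable are both positive. Their rows are tight, so both $y_1+2y_2$ and $2y_1+y_2$ equal $s+O(1)$. The block is then void.

Otherwise the variables of one parity vanish, and the others satisfy $y_i=p_i=s+O(1)$. Both vectors of this form are solutions, since the remaining rows have slack $s+O(1)$. They are pure, and they show $1$ and $2$ respectively.

(ii) In class (B), take $b_u>b_{3-u}$. Then $y_1+y_2\ge p_u>p_{3-u}$. So $y_{3-u}=0$ and $y_u=p_u$.

In class (A), read indices modulo $3$ and take $b_{u+1}<b_{u+2}<b_u$. With $\Sigma=y_1+y_2+y_3$, row $j$ says that $\Sigma+y_{j+1}\ge p_j$. In particular, $y\ne0$.

If all three variables are positive, all rows are tight. The differences between the variables are then $O(1)$, and the block is void.

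Otherwise there is $j$ with $y_j>0=y_{j+2}$. Row $j$ is tight, and row $j+1$ says that $\Sigma\ge p_{j+1}$. Hence
$$0\le y_{j+1}\le b_j-b_{j+1}.$$
This forces $j=u$ and $y=se_u+O(1)$. ∎

### 4.2 The circuit

We describe the circuit by a program with eight registers $\sigma,A,E,P,P',r_1,r_2,r_3$. Each assignment creates a new gate, to which the register then refers. Initially $\sigma$ refers to $s$, and the other registers are the zero form.

The subroutine $\mathrm{Mult}(a,X)$ first executes $P\leftarrow0$. Then, for each binary digit $\delta$ of $a$, starting with the most significant, it executes
$$P'\leftarrow P,\qquad P\leftarrow P+P'+\delta X .$$

For $i=1,\dots,m$, do the following.

1. Create a block with all inputs equal to $\sigma$. Its matrix is $D_\forall$ if $i\le k$ and $D_\exists$ otherwise. Create gates $r_1,r_2,r_3$ whose inputs are the linear forms appearing in its read-out.
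2. Execute $E\leftarrow E+\sigma-r_1-r_2-r_3$.
3. Execute $\mathrm{Mult}(a_i,r_1)$ and then $A\leftarrow A+P$.

After the loop, execute $\mathrm{Mult}(a_0,\sigma)$, then $r_1\leftarrow A-P$, then $r_2\leftarrow P-A$.

To bound the bandwidth, regard step 1 as a single instruction, and after every instruction so far insert $X\leftarrow X$ for each of the eight registers.

Finally, create the gate
$$o\leftarrow\sigma-E-r_1-r_2 .$$
In class (A), put $\omega=2o-s$. In class (B), add a gate $o'\leftarrow o$ and put $\omega=o+o'-s$.

The construction takes polynomial time. All inputs have coefficients in $\{0,\pm1\}$, so $M$ has the required entries. Every input refers only to variables a bounded number of positions earlier, and $\omega$ involves only $s$ and the last one or two variables. Listing both rows and columns in the order $0,n-1,1,n-2,\dots$ therefore gives constant bandwidth. This permutation affects neither the Q-property nor the principal minors, so we keep the original order for the analysis.

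The map $x\mapsto x^+$ is positively homogeneous and $1$-Lipschitz, so the biases of the gates contribute only $O(1)$ to their values. In particular, $\sigma=s+O(1)$ throughout, and Lemma 6 applies to all $m$ blocks created in step 1.

Consider a state with large $s$ in which each of these blocks is void or shows a value. Put $x_i=1$ if block $i$ shows $1$, and $x_i=0$ otherwise. At the end of the program,
$$E=s\cdot\#\{\text{void blocks}\}+O(1),\qquad r_1+r_2=s\,\Big|\sum_{i=1}^m a_ix_i-a_0\Big|+O(1).$$
Consequently,
$$\omega=\begin{cases}\ \ s+O(1)&\text{if no block is void and }\sum_{i=1}^m a_ix_i=a_0,\\-s+O(1)&\text{otherwise.}\end{cases}\tag{4}$$

### 4.3 Correctness

**Suppose that (3) is false.** Choose values $x_1,\dots,x_k$ that have no completion. Give the universal blocks the corresponding biases from Lemma 6(ii), and set all other biases to zero. By Lemma 6 and (4), this bias vector is rejected. By Lemma 4(a), $M$ is not a Q-matrix.

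**Suppose that (3) is true.** Let $u=(u_1,\dots,u_k)$ choose one coordinate in each universal block. Let $M^u$ be the principal submatrix obtained by deleting the other coordinates of those blocks. It is the matrix of a circuit in which universal block $i$ has become a gate. With the deleted variables read as zero, this block always shows $u_i$.

Fix any biases for this smaller circuit. By (3) and Lemma 6(i), for every large $s$ the existential blocks can show a completion of the bits represented by $u$. Moreover, every state with large $s$ and no void block is pure. So (4) shows that the biases are accepted. By Lemma 4, **every $M^u$ is a Q-matrix**.

Now let $q=(q_0,-b)$ be arbitrary. In each universal block, choose a coordinate $u_i$ of largest bias. Solve the LCP for $M^u$ with the corresponding subvector of $q$, and extend the solution by zeros.

Only the deleted rows remain to be checked. Every entry of $D_\forall$ is at least $1$, so a deleted row $j$ of block $i$ satisfies
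$$w_j=(D_\forall)_{ju_i}\,y_{u_i}-\sigma-b_j\ \ge\ y_{u_i}-\sigma-b_{u_i}=w_{u_i}\ \ge\ 0 .$$
Complementarity holds in this row because $y_j=0$. Thus $q\in K(M)$, and $M$ is a Q-matrix.

### 4.4 Nondegeneracy in class (A)

The principal minors of $D_\forall$ are $1,-1,4$, and those of $D_\exists$ are $1,-3$. By block triangularity, $\det M_{JJ}\ne0$ for every $J\subseteq\{1,\dots,n-1\}$.

Formula (2) therefore applies to every such $J$. Its second factor is $\omega(v)=2v_o-1$, where $v$ is determined by $v_0=1$, by $(Mv)_J=0$, and by $v_i=0$ outside $\hat J$.

We claim that every gate has an integer value in $v$. Proceed in order. A gate equals either $0$ or its input. A larger block, with matrix $D$, has a common input $\mu$, which is an integer by induction. Let $G$ be the set of its coordinates that lie in $J$. Solving $D_{GG}y_G=\mu\mathbf 1$ gives:

- $y=0$ if $G$ is empty;
- $y=\mu e_j$ if $G=\{j\}$, or if $D=D_\forall$ and $G=\{j,j+1\}$;
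- a vector with all entries equal if $G$ is the whole block.

In each case the differences $y_i-y_j$ are integers. Later gates read the block only through such differences, which proves the claim.

Thus $2v_o-1$ is odd and hence nonzero. All principal minors of $M$ are nonzero. Together with Section 2 and Remark 5, this proves Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

We now store $\Theta(n^2)$ bits in the vector $q\in\mathbb R^n$.

### 5.1 Patterns

Let $\varphi$ be a 3-CNF formula with $\nu\ge1$ variables and $\mu$ clauses. Each clause has three literals, with repetition allowed. Take an integer $d$ with $d^2\ge6\nu+\mu$, and write $[d]=\{0,\dots,d-1\}$. Give the variables distinct *addresses* in $[d]^2$.

A *table* is a function $[d]^2\to\{0,1\}$. A *pattern* consists of three addresses $(i_h,j_h)$ and three bits $\beta_h$, for $h=1,2,3$. Tables $f_1,f_2,f_3$ *match* the pattern if $f_h(i_h,j_h)=\beta_h$ for all $h$.

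List the following patterns:

- for each clause, the addresses of its three variables, with the bits that falsify its literals;
- for each variable, the six patterns that use its address three times and whose bits are not all equal.

Then:

> $(*)$ Three tables match no listed pattern if and only if they agree on all variables and their common assignment satisfies $\varphi$.

Encode a pattern injectively by the integer
$$\sum_{h=1}^3(2d^2)^{h-1}(\beta_h+2j_h+2d\,i_h)\ <\ \Gamma:=8d^6 .$$
Fill a $d\times d$ array $T$ with the codes of all listed patterns, repeating codes as necessary.

### 5.2 Selectors

A *selector* is a block $y$ indexed by $[d]$, with all inputs equal to $s$. Its matrix has $1$ on the diagonal and $2$ elsewhere. We attach to it an *error gate* with input $3s-3\sum_i y_i$.

For large $s$, a solution has support of some size $c\ge1$. Summing the rows in the support gives
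$$(2c-1)\sum_i y_i=cs+O(1).$$

If $c\ge2$, then $\sum_i y_i\le 2s/3+O(1)$, and the error gate is at least $s-O(1)$.

If $c=1$, then $y=(s+b_{y_i})e_i$ for some $i$, and the error gate is $O(1)$. In this case we say that the block *selects* $i$. Every $i$ can be selected, because the other rows then have slack $s+O(1)$.

### 5.3 Readers

A *reader* consists of two selectors $x,y$, followed by the gates
$$
\begin{aligned}
\xi_i&\leftarrow 2x_i-s &&(i\in[d]),\\
t_0&\leftarrow \textstyle\sum_i\xi_i-s,\\
g_j&\leftarrow t_j,\qquad t_{j+1}\leftarrow2t_j-4g_j&&(0\le j\le d-2),\\
\eta_j&\leftarrow2y_j-s+t_j&&(j\in[d]).
\end{aligned}
$$
It ends with a block $(v,\bar v)$ whose matrix is $\begin{pmatrix}1&1\\1&1\end{pmatrix}$ and whose inputs are $\sum_j\eta_j$ and $s$, respectively.

**Lemma 7.** There are continuous functions $\gamma_{ij}$ of the reader's own biases, each nonzero almost everywhere, with the following properties. When all of them are nonzero, define a table by $f(i,j)=1$ if and only if $\gamma_{ij}>0$.

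(i) If $s$ is large and $x,y$ select $i,j$, then the last block is pure and $v=f(i,j)\,s+O(1)$.

(ii) Every table arises in this way from some biases.

*Proof.* Suppose that $x,y$ select $i,j$ and that $s$ is large. Then $\xi_i=s+2b_{x_i}+b_{\xi_i}$, and all other $\xi_{i'}$ vanish. So $s$ cancels exactly in the input of $t_0$. The values of all the gates $t_{j'}$ and $g_{j'}$ therefore depend only on $i$ and, continuously, on the biases.

Next, $\eta_j=s+2b_{y_j}+b_{\eta_j}+t_j$, and all other $\eta_{j'}$ vanish. In the last block, both $p_v$ and $p_{\bar v}$ are $s+O(1)$, and
$$p_v-p_{\bar v}=\gamma_{ij}:=t_j+2b_{y_j}+b_{\eta_j}+b_v-b_{\bar v}.$$
Since $t_j$ does not depend on $b_v$, this function is nonzero almost everywhere. As in the proof of Lemma 6(ii), the variable with the larger $p$ equals that $p$, and the other variable is zero. This proves (i).

For (ii), take $b_{\xi_i}=\theta_i\in(0,1)$, all $b_{g_j}=-\tfrac12$, and $b_{\bar v}=\tfrac12$. Set all other biases to zero. Then $t_0=\theta_i$ and $t_{j+1}=\tau(t_j)$, where $\tau(t)=\min(2t,2-2t)$. Hence
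$$\gamma_{ij}=\tau^{j}(\theta_i)-\tfrac12,$$
where $\tau^j$ is the $j$th iterate.

Every point of $(0,1)$ has one $\tau$-preimage in $(0,\frac12)$ and one in $(\frac12,1)$. By choosing preimages backwards, we can pick $\theta_i$ to realize any prescribed signs of $\gamma_{i0},\dots,\gamma_{i,d-1}$. Do this separately for each $i$. ∎

### 5.4 The circuit

Take three readers, marked by superscripts $h=1,2,3$. Add two further selectors $x^0,y^0$ and the gates
$$\ell_j\leftarrow\sum_iT_{ij}x^0_i+\Gamma\,(y^0_j-s)\qquad(j\in[d]).$$
If $x^0,y^0$ select $i_0,j_0$ and $s$ is large, then $\ell_j=0$ for $j\ne j_0$. Thus $\sum_j\ell_j=T_{i_0j_0}s+O(1)$.

Define the linear form
$$\Delta=\sum_j\ell_j-\sum_{h=1}^3(2d^2)^{h-1}\Big(v^h+2\sum_jj\,y^h_j+2d\sum_ii\,x^h_i\Big).$$
Let $E$ be the sum of the eight error gates. Finish with
$$\delta_+\leftarrow\Delta,\qquad\delta_-\leftarrow-\Delta,\qquad o\leftarrow s-E-\delta_+-\delta_-,\qquad\omega=2o-s .$$
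The matrix has order $n=21d+15$ and integer entries of magnitude $O(d^6)$.

Call $b$ *regular* if all the numbers $\gamma^h_{ij}$ are nonzero. Almost every $b$ is regular, and a regular $b$ defines three tables $f_1,f_2,f_3$.

**Lemma 8.** A regular $b$ is accepted if its tables match a listed pattern. Otherwise it is rejected.

*Proof.* Consider a state with large $s$. If some selector has support of size at least two, then $E\ge s-O(1)$. Since $\delta_\pm\ge0$, we get $o=O(1)$ and $\omega=-s+O(1)$.

Otherwise the selectors choose addresses $(i_h,j_h)$ for $h=0,1,2,3$. By Lemma 7, the state is pure and
$$\Delta=(T_{i_0j_0}-\kappa)s+O(1),$$
where $\kappa$ is the code of the pattern with addresses $(i_h,j_h)$ and bits $f_h(i_h,j_h)$, for $h=1,2,3$.

Both codes are integers. Hence $\omega=s+O(1)$ if $\kappa=T_{i_0j_0}$, and $\omega=-s+O(1)$ otherwise.

For every large $s$, all choices of the four addresses occur. Some choice gives $\kappa=T_{i_0j_0}$ exactly when the tables match a listed pattern. ∎

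### 5.5 Proof of Theorem 2

If $\varphi$ is unsatisfiable, then every regular $b$ is accepted, by $(*)$ and Lemma 8. By Lemma 4, $M$ is a Q-matrix.

If $\varphi$ is satisfiable, use Lemma 7(ii) to store one satisfying assignment in all three readers. The resulting regular $b$ is rejected, so $M$ is not a Q-matrix.

With $d=\lceil\sqrt{6\nu+\mu}\,\rceil$, the construction takes polynomial time and $n^2=O(\nu+\mu)$. A $2^{o(n^2)}\mathrm{poly}(L)$ recognition algorithm would therefore solve 3-SAT in time $2^{o(\nu+\mu)}$. By the sparsification lemma [14], this contradicts ETH. Remark 5 gives the same bound for $Q_0$, and Section 2 gives the algorithm. ∎

### 5.6 Proof of Theorem 3

For $d\ge3$, apply the construction to the formula with $\nu=\lfloor d^2/6\rfloor$ variables and no clauses. We label the points outside $K(M)$ by assignments.

Let $q\notin K(M)$. Choose a bounded open axis-parallel box $W$ around $q$ that is disjoint from $K(M)$. By Lemmas 4(b) and 8 and by $(*)$, the three tables define the same assignment at almost every point of $W$.

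The three tables depend on disjoint sets of coordinates. Under the uniform distribution on $W$, their assignments are therefore independent. Independent random variables that are almost surely equal are almost surely constant. So a single assignment occurs almost everywhere in $W$, and we take it as the label of $q$.

The label does not depend on $W$, because any two such boxes overlap in a set of positive measure. It is locally constant, and hence constant on each hole.

Every assignment occurs as a label. Indeed, store it in all three readers by a regular $b$. This $b$ is rejected, so $(q_0,-b)\notin K(M)$ for some $q_0$. By continuity of the $\gamma^h_{ij}$, the tables are constant near $b$, so this point has the chosen label.

Thus $M$, of order $21d+15$, has at least $2^{\lfloor d^2/6\rfloor}$ holes. Taking a direct sum with an identity matrix preserves the number of holes and covers the remaining large orders. Section 2 gives the upper bound. ∎

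## 6. Two consequences

Deciding surjectivity of a ReLU network with one hidden layer and a single output is NP-complete [12]; see [11] for parameterized refinements. With several outputs, the problem moves up one level. The second statement below uses the standard correspondence between LCPs and absolute value equations [17].

**Corollary 9.** For rational data, the following problems are $\Pi_2^p$-complete.

(i) Is a given ReLU network $\mathbb R^n\to\mathbb R^n$ with one hidden layer surjective?

(ii) Given a square matrix $A$, does $Ax+|x|=c$ have a solution for every $c$?

*Proof.* The map $x\mapsto(-x)^+-Mx^+$ is a network with $2n$ hidden neurons and no biases. Its image is $K(M)$. By Theorem 1, (i) is $\Pi_2^p$-hard.

For (ii), divide $M$ by an integer larger than $\|M\|_\infty$. This preserves $K(M)$ and makes $I-M$ invertible. With $A=-(I-M)^{-1}(I+M)$, we have
$$2\big((-x)^+-Mx^+\big)=(I-M)\big(Ax+|x|\big).$$
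So $x\mapsto Ax+|x|$ is surjective exactly when $M$ is a Q-matrix.

For membership in $\Pi_2^p$, note that in both problems the image is a finite union of polyhedra, one for each sign pattern. Each is an affine image of a polyhedron with a polynomial-size description, and so is defined by inequalities that individually have polynomial size [23, Thm. 10.2]. A point outside the image strictly violates one inequality of each polyhedron. Homogenizing this strict system and taking a minimal face, as in Section 2, gives such a point of polynomial size. Finally, membership of a rational point in the image is in NP. ∎
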